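\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,array,enumerate}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{problem}{Problem}[section]

\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\tM}{\mathsf M}
\newcommand{\tS}{\mathsf S}
\newcommand{\tT}{\mathsf T}
\newcommand{\tD}{\mathsf D}
\newcommand{\tA}{\mathsf A}
\newcommand{\tC}{\mathsf C}

\begin{document}

\title[Exceptional 5-webs]{The Exceptional 5-Webs with Infinitesimal Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exceptional planar $5$-webs admitting an infinitesimal automorphism. This solves the restricted Chern problem posed by Mar\'{\i}n, Pereira and Pirio. Besides the webs attached to quartics invariant under a one-parameter group there are exactly six of them, and three appear to be new.
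\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Exceptional Webs}
Let $\W=\W(u_1,\dots,u_k)=\F_1\boxtimes\cdots\boxtimes\F_k$ be the web on $(\C^2,0)$ formed by the level curves of $k$ pairwise independent holomorphic functions. Its {\it abelian relations} are the identities $\sum dF_i(u_i)=0$. They form a vector space $\A(\W)$ whose dimension, the {\it rank}, is at most $(k-1)(k-2)/2$. The bound is attained by the web $\W_C$ dual to a reduced plane curve $C$. A web of maximal rank which is not {\it algebrizable}, that is, not equivalent to any $\W_C$, is called {\it exceptional}.

Exceptional webs first occur for $k=5$. Chern and Griffiths \cite{CG} regarded their determination as the fundamental problem of the subject. After Bol's example \cite{Bol}, others were found in \cite{P,PT,MPP}. The main classification result available is that of Pereira and Pirio \cite{CDQL}, for global completely decomposable webs on compact surfaces in which all foliations but one are linear.

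\subsection{The Restricted Chern Problem}
An {\it infinitesimal automorphism} of $\W$ is a vector field $X\neq0$ whose flow preserves every $\F_i$. Let $\F_X$ be its orbit foliation. Mar\'{\i}n, Pereira and Pirio \cite{MPP} proved that for $X$ transverse to $\W$, the web $\W\boxtimes\F_X$ has maximal rank exactly when $\W$ does. From this they described the exceptional $5$-webs in which $\F_X$ is one of the five foliations. They then asked for all the exceptional $5$-webs with an infinitesimal automorphism \cite[Problem 5.1]{MPP}.

Their other question, on the Liouvillian nature of abelian relations, was recently settled for global webs by Fazoli and Pereira \cite{FP}. Symmetries of webs were studied further by H\'enaut \cite{H2}. To our knowledge the classification problem has remained open.

\subsection{The Classification}
We call {\it spectrum} the list of eigenvalues of the Lie derivative $L_X$ on $\A(\W)$. Throughout the paper, three linear forms $x,y,z$ satisfy $x+y+z=0$, and we then write
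\[
q=x^2+xy+y^2,\qquad r=xyz .
\]
Let $\zeta$ be a primitive cube root of unity. Consider the following webs, all invariant by the radial vector field.
\[
\begin{array}{l|l}
\text{web}&\text{spectrum}\\ \hline
\W_1=\W(x,\ y,\ x+y,\ x-y,\ x^2+y^2)&1,1,2,2,4,6\\
\W_2=\W(x,\ y,\ x+y,\ x-y,\ xy)&0,1,1,2,2,4\\
\W_3=\W(x,\ x+y,\ x+\zeta y,\ x+\zeta^2y,\ x(x^3+y^3))&0,1,1,2,4,8\\
\W_4=\W(x,\ y,\ x+y,\ q,\ qr)&0,1,2,4,5,10\\
\W_5=\W(x,\ y,\ x+y,\ xy,\ 2x^2+xy+2y^2)&0,1,2,2,4,6\\
\W_6=\W(x,\ y,\ x-y,\ x',\ y')&-1,0,1,1,2,4
\end{array}
\]
In the last line $x',y'$ are defined by $x'+y'=x+y$ and $x'y'=6xy$. Our main result is local, and assumes nothing about the shape of the foliations.

\begin{THM}\label{T:1}
Let $\W$ be a germ of exceptional $5$-web with an infinitesimal automorphism. At a generic point, $\W$ is equivalent to a germ of
\begin{enumerate}[\rm(I)]
\item a web $\W_C\boxtimes\F_X$, where $C$ is a reduced quartic which is not a union of lines and is invariant by a one-parameter group of projective transformations, and $X$ generates the dual action; or
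\item one of the six webs $\W_1,\dots,\W_6$.
\end{enumerate}
\end{THM}

The webs of type (I) are listed in \S\ref{S:tangent}. They are those of \cite{MPP}, together with one web for which the group is unipotent.

\subsection{New Exceptional Webs}
The webs $\W_1,\W_2,\W_3$ are known: they are $\A_I^4$, $\A_{III}^2$ and $\A_5^d$ in \cite{CDQL}. We have not found the other three in the literature.

\begin{THM}\label{T:2}
All the webs in Theorem \ref{T:1} are exceptional. The webs $\W_1,\dots,\W_6$ are pairwise non-equivalent, and none is of type {\rm(I)}.
\end{THM}

By \cite{MPP}, adding the radial foliation to $\W_4,\W_5,\W_6$ gives three exceptional $6$-webs. The list also shows that every exceptional $5$-web with an infinitesimal automorphism contains an algebrizable $4$-subweb.

\subsection{Plan of the Proof}
In \S\ref{S:gen} we show that the space of orbits of $X$ extends to an algebraic curve. In \S\ref{S:local} a Wronskian identity leaves five possible types of punctures on this curve. Two of them are treated by resonance arguments in \S\ref{S:pair}, where $\W_6$ appears. The third gives $\W_2,\dots,\W_5$ in \S\ref{S:S}. The last two require a global argument and give $\W_1$ in \S\ref{S:QM}. Theorem \ref{T:2} is proved in \S\ref{S:exist}, which can be read independently.

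\section{Generalities on webs with infinitesimal automorphisms}\label{S:gen}

We use the following known results; see \cite{PP} for the first two.
\begin{enumerate}
\item[(F1)] A $4$-web of maximal rank is algebrizable (Lie). So is a linear web of maximal rank.
\item[(F2)] A local equivalence between linear $k$-webs, $k\ge4$, is projective.
\item[(F3)] A web of maximal rank is algebrizable if and only if all its leaves satisfy one equation $y''=P(x,y,y')$, with $P$ polynomial of degree at most $3$ in $y'$ \cite{H1}. In particular algebrizability persists under analytic continuation.
\item[(F4)] A $k$-web, $k\geq4$, with two independent infinitesimal automorphisms is parallelizable (Cartan; see \cite{MPP,H2}).
\end{enumerate}

\subsection{The Tangent Case}\label{S:tangent}
Let a $4$-web of maximal rank have a transverse infinitesimal automorphism $X$. By (F1) and (F2) it is some $\W_C$, and $X$ is projective. If $C$ is a union of lines, three of them are concurrent, and transversality makes all four concurrent. Then $\F_X$ is linear and the spectrum is proportional to $1,1,2$ or $0,0,0$. Otherwise $X$ has a non-linear algebraic orbit, so it generates a $\C^*$-action or is regular nilpotent. The possibilities are as follows ({\it cf.} \cite[\S4.1]{MPP}).
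\[
\begin{array}{l|l|l}
C&\W_C&\text{spectrum}\\ \hline
\text{two bitangent conics}&\W(x,y,x',y'),\ x'+y'=x+y,\ x'y'=cxy&-1,0,1\\
\text{conic and two lines}&\W(x,y,z,xy/z)&-1,0,1\\
&\W(x,y,z,xy)&0,1,2\\
\text{cuspidal cubic and line}&\W(x,y,z,q)&1,2,4\\
&\W(x,y,z,r)&0,1,3\\
&\W(x,y,z,r/q)&-2,-1,1\\
\text{monomial quartic}&\text{roots of }T^4+\alpha T+\beta&1,2,5\\
\text{hyperosculating conics}&\W(y\pm x,\ y\pm\sqrt{x^2-4})&0,0,0
\end{array}
\]
The first three webs are linear in the coordinates $(x+y,xy)$, and the next three in $(q,r)$.

If $\F_X$ is one of the foliations of an exceptional $5$-web, the other four form a web of maximal rank by \cite[Theorem 1]{MPP}. The $5$-web is thus of type (I). This is the argument of \cite[Corollary 4.1]{MPP}.

\subsection{The Wronskian}
From now until the end of \S\ref{S:QM}, {\it $\W$ is an exceptional $5$-web and $X$ is transverse to it.} We choose coordinates and first integrals with
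\[
X=\partial_u,\qquad u_i=u+f_i(w),\qquad t_i=e^{u_i}.
\]
We may add the same function to all the $f_i$, multiply each $t_i$ by a constant, and rescale $X$. Put $\A=\A(\W)$, and let $R(\lambda)$ be the characteristic polynomial of $L_X$ on $\A$. Wronskians of the following kind were used by Reznick \cite{Rez} to study dependent powers of polynomials.

\begin{lemma}\label{L:W}
$\displaystyle \mathrm{Wr}\big(e^{\lambda f_1},\dots,e^{\lambda f_5}\big)=\lambda^4R(\lambda)\,e^{\lambda\sum f_i}\prod_{i<j}(f_j'-f_i')$.
\end{lemma}
\begin{proof}
The matrix $M(w,\lambda)=(e^{-\lambda f_i}\partial_w^ne^{\lambda f_i})$ is polynomial in $\lambda$. Its determinant has degree $10$ and leading coefficient $\prod(f_j'-f_i')$. For fixed $w$, the system $M(w,d/du)=0$ thus has a $10$-dimensional space of solutions, on which the characteristic polynomial of $d/du$ is proportional to $\det M$. Every tuple $(F_i(u+f_i))$ with $\sum F_i(u_i)=0$ is a solution. These tuples form a space of dimension $4+6$, with characteristic polynomial $\lambda^4R$.
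\end{proof}

\subsection{Algebraicity}
A {\it $\lambda$-relation} is an identity $\sum c_it_i^\lambda=0$ if $\lambda\ne0$, and $\sum c_iu_i=\text{const}$ if $\lambda=0$. These are the eigenvectors of $L_X$. A non-zero relation involves at least three indices. For a given $\lambda$ there are at most two independent $\lambda$-relations, since three would make $\W$ parallelizable.

Write $\A=\A_0\oplus\A_*$, with $L_X$ nilpotent on $\A_0$ and invertible on $\A_*$. Let $N\subset\A_0$ be the space of $0$-relations, also regarded as a subspace of $\C^5$.

At a generic point $\mathbf z$ put $Z(F)=(F_i'(u_i))_i$. We recall what the proof of Bol's bound gives in maximal rank. The map $Z$ is onto $V=\langle 1,f'\rangle^\perp$. The filtration $\A\supset\A^1=\ker Z\supset\A^2\supset0$ by order of vanishing at $\mathbf z$ has as quotients the binary forms of degrees $2,1,0$. Differentiation in $\mathbf z$ induces on these quotients the multiplication by linear forms.

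\begin{lemma}\label{L:P}
Let $B\subset\A$ be a subspace with $\dim Z(B)\le2$ at generic points. Then $\dim B\le3$, and in case of equality $B$ is the space of relations of a $4$-subweb.
\end{lemma}
\begin{proof}
The graded pieces of $B$ have dimensions at most $2,1,0$. If $\dim B=3$, then $\mathbf z\mapsto B\cap\A^1\in\PP(B)$ is a local biholomorphism. It linearizes every foliation involved in $B$, so one foliation is not involved.
\end{proof}

\begin{prop}\label{P:alg}
If $\A_*=0$, the $f_i-f_j$ generate a field of transcendence degree one. If $\A_*\neq0$ then, after rescaling $X$:
\begin{enumerate}[\rm(a)]
\item the spectrum is integral, $L_X$ is semisimple on $\A_*$, and $N$ is defined over $\mathbb Q$;
\item either $\A_0=N$, or $\dim N=2$ and $\A_0$ is the space of relations of a parallel $4$-subweb;
\item the $t_i/t_j$ generate a field of transcendence degree one.
\end{enumerate}
\end{prop}
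\begin{proof}
Let $K$ be the field of meromorphic germs in $w$, and $\mathfrak m$ the space of germs vanishing at $0$. Assume $f_i\in\mathfrak m$, and let $\mathbf d$ be the K\"ahler differential of $K/\C$. If $\A_*=0$ all relations are polynomial. Then $\sum Z_i\,\mathbf df_i=0$ for all $Z\in V$, which proves the first claim.

Suppose $\A_*\ne0$. We use the key step of Ax \cite{Ax}: the map $\theta(h)=\mathbf d(e^h)/e^h-\mathbf dh$ extends to an {\it injection} $K\otimes_{\mathbb Q}\mathfrak m\to\Omega_{K/\C}$. Indeed the Lie derivative along $\partial_w$ kills every $\theta(h)$, so a minimal dependence has constant coefficients, and this is impossible by residues.

For $F$ in the generalized eigenspace of $\lambda\neq0$, take $F_i$ to be $e^{\lambda u}$ times a polynomial. Applying $\mathbf d$ to the relation gives $\sum F_i'(f_i)\,\mathbf df_i+\sum F_i(f_i)\,\theta(\lambda f_i)=0$. For $\lambda=0$ the second sum is absent. Take a $K$-linear combination of these identities in which the first sums cancel, and read it in $K\otimes_{\mathbb Q}\mathfrak m$. Then apply to $\mathfrak m$ a Taylor coefficient followed by $\sigma\in\mathrm{Aut}(\C)$. Since $N$ is the orthogonal of $1$ and of the Taylor coefficients of $f$, we get
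\begin{equation}\label{E:Phi}
Z(\Phi_\sigma\A^1)\subset V\cap\sigma(N).
\end{equation}
Here $\Phi_\sigma$ is $\sigma(\lambda)L_X^{-1}$ on the generalized eigenspace of $\lambda\neq0$, and is zero on $\A_0$. As $\Phi_\sigma$ commutes with $L_X$, (\ref{E:Phi}) holds at all generic points.

Suppose $\dim N\le1$. Then $V\cap\sigma(N)\subset N$, so $\Phi_\sigma$ preserves $\A^1+N$. It therefore preserves $\A^2+N$, which consists of the sections whose derivatives stay in $\A^1+N$. Its eigenvalue on the moving line $(\A^2+N)/N$ is constant, and these lines span $\A/N$. So $\Phi_\sigma$ is scalar on $\A/N$, and $\A_0=N$. If $\sigma(N)\ne N$, the same argument makes $\Phi_\sigma$ scalar on $\A$, which is absurd.

Suppose $\dim N=2$, and let $N'=\bigcap_{\mathbf z}(\A^1+N)$. By Lemma \ref{L:P}, $N'$ is $N$ or the space of relations of a parallel $4$-subweb. So $N'\subset\A_0$. If $Z(\A_0)=V$, then (\ref{E:Phi}) with $\sigma=\mathrm{id}$ would give $\A_*\subset N'$. Hence $\A_0=N'$. If $\sigma(N)\neq N$, then (\ref{E:Phi}) gives $\dim Z(\A_*)\le2$, so both $\A_0$ and $\A_*$ are the spaces of relations of $4$-subwebs. The three common foliations carry a $0$-relation, a contradiction. Thus $\Phi_\sigma$ preserves the hyperplanes $\A^1+N$, and is scalar on $\A/N'$.

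In all cases $\sigma(N)=N$ and $\Phi_\sigma$ is scalar on $\A_*$, for every $\sigma$. This gives (a) and (b). The relations now yield $\sum Z_i\,\mathbf dt_i/t_i=0$ for all $Z\in V$, whence (c).
\end{proof}

We denote by $\Gamma$ a compact Riemann surface on which these functions are meromorphic. We freely replace it by a finite cover, or by a quotient on which the forms $d(f_i-f_j)$ are defined.

\section{Local structure at the points of $\Gamma$}\label{S:local}

\subsection{A Scaling Lemma}
By the {\it orders} of a space of Puiseux series we mean the orders of its non-zero elements. The condition $\sum1/p_l=0$ below is the barycenter condition of \cite[Theorem 1]{CDQL}.

\begin{lemma}\label{L:scale}
Let $g_i=p_i\xi+o(\xi)$, $1\le i\le n$, be convergent Puiseux series with non-constant differences, the $p_i$ not all equal. Here $n=5$ and $\xi\to0$ or $\infty$, or $n=4$ and $\xi\to0$. Assume that
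\[
\mathrm{Wr}(e^{\lambda g_i})\sim\lambda^{\binom n2}e^{\lambda\sum g_i}\prod_{i<j}(g_j'-g_i')\qquad\text{when }|\lambda\xi|\asymp1 .
\]
Then either the $p_i$ are distinct or, up to reordering and an affine change of $p$, one of the following holds.
\begin{enumerate}[\rm(1)]
\item $\xi\to0$ and the only coincidence is $p_1=p_2=0$. Either $g_1-g_2$ has order $2$ and $\sum_{l\ge3}1/p_l=0$, or it has order $3$ and $p=(0,0,1,\zeta,\zeta^2)$.
\item $\xi\to0$, $p=(1,-1,0,0,0)$, and the differences of $g_3,g_4,g_5$ have order $2$.
\item $\xi\to\infty$, $p=(1,1,-1,-1,0)$, and $g_1-g_2$, $g_3-g_4$ are constants plus $O(1/\xi)$.
\item $\xi\to0$, $n=5$, and four of the $p_i$ coincide.
\end{enumerate}
For $\xi\to0$ and generic $\lambda$, the orders of $\langle e^{\lambda g_i}\rangle$ are $0,\dots,n-1$ if the $p_i$ are distinct. In case {\rm(1)} they are $0,1,2,4$ for $n=4$, and $0,1,2,3,5$ or $0,1,2,3,6$ respectively for $n=5$. In case {\rm(2)} they are $0,1,2,4,6$.
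\end{lemma}
\begin{proof}
Replace $\xi$ by $\xi_0\xi$, put $\lambda=1/\xi_0$, and let $\xi_0$ tend to its limit. The span of the $e^{\lambda g_i}$ with $p_i=p$ tends to $e^{p\xi}V_p$, where $V_p$ consists of finite sums of powers of $\xi$. By hypothesis {\it the Wronskian of $\bigoplus e^{p\xi}V_p$ is a monomial times an exponential}, the monomial being given by $\prod(g_j'-g_i')$.

For a pair, $V_p=\langle1,\xi^a\rangle$, where $a$ is the leading non-zero exponent of the difference. Thus $a>1$ if $\xi\to0$, and $0\neq a<1$ if $\xi\to\infty$. For a triple, $V_p=\langle1,\xi^a,v\rangle$, where $v$ is a monomial or $\xi^{2a}+d\xi^{2a-1}$. Comparing degrees at infinity, $a+\deg v$ is the sum of the exponents of the three differences. So these all equal $a$, and $v=\xi^{2a}+d\xi^{2a-1}$.

We apply $P=\prod(\partial-p)$, the product over the distinct $p$. This removes the pure exponentials and leaves a space whose Wronskian has the same form.

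\smallskip
{\it One pair}, at $p=0$. Then $P\xi^a$ is a monomial, which is (1).

{\it One triple}, at $p=0$, the other $p_i$ being simple. Then $P\xi^a$ and $Pv$ span $\langle\xi^{a-1},\xi^{2a-1}\rangle$, so the one of lower degree is a monomial. This is impossible for $a<0$. For $a>0$ it gives (2).

{\it Two pairs}, with exponents $a,b$. For $n=5$, put them at $p$ and $p'=p-1$, and the fifth value at $0$. We get $e^\xi\xi^{a-3}A$ and $\xi^{b-3}B$, where
\[
A=\xi^2+(a-1)\big(1+\tfrac1p\big)\xi+\tfrac{(a-1)(a-2)}p,\quad
B=\xi^2+(b-1)\big(\tfrac1{p'}-1\big)\xi-\tfrac{(b-1)(b-2)}{p'} .
\]
Let $A,B$ have $i,j$ non-zero roots. The Wronskian is a monomial only if $a-i=b-j$ and $A,B$ give the Pad\'e approximant of $e^\xi$ of degrees $(i,j)$. This requires
\[
(a-1)(1+1/p)=-i(j+1),\qquad(b-1)(1/p'-1)=j(i+1).
\]
If $a=b$ then $p=-p'=1/2$ and $3(a-1)=-i(i+1)$, so $i=2$ and $a=-1$. This is (3). Otherwise we may assume $a=2$, $j=2$. Then $(p,p')$ is $(-1,3/5)$ or $(-1/4,1/3)$, contradicting $p-p'=1$. For $n=4$ we get $\xi^{a-2}(\xi-a+1)$ and $e^\xi\xi^{b-2}(\xi+b-1)$, and the same argument gives $b=-1$, which is excluded.

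\smallskip
For the last two cases, note that a space $U$ of finite sums of powers has a basis with distinct orders $o_j$ and distinct degrees $d_j$. Put $L=\sum(d_j-o_j)$. In a given class modulo $\mathbb Z$, at most $L+\dim U$ exponents occur in $U$.

{\it A triple at $0$ and a pair at $1$.} Take $U=\langle P\xi^a,Pv\rangle$, with degrees $a-1,2a-1$. The Wronskian is a monomial only if an element of $U$ matches the first $L+3$ terms of $e^\xi\xi^{b-2}(\xi+b-1)$. Among these only the coefficient of $\xi^{-1}$ can vanish. So the count is tight: the two basis elements have disjoint sets of integer exponents, and one has degree $-2$. Then $a=-1$, and $U$ contains both $\xi^{-2}$ and $P\xi^{-1}=\xi^{-2}+2\xi^{-3}$. Thus $Pv$ is a monomial, which is false.

{\it A quadruple at $0$}, with $\xi\to\infty$. An element of $V_0$ must match the first $L+4$ terms of $e^\xi$. But one basis element is $\xi^a$ with $a\notin\mathbb N$, so only $L+3$ exponents are available.

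\smallskip
Finally, the listed orders are those of the limit spaces. Orders can only increase in the limit, and their sum is fixed by the Wronskian.
\end{proof}

\subsection{The Nilpotent Case}
\begin{prop}\label{P:nil}
$\A_*\neq0$.
\end{prop}
\begin{proof}
Suppose $\A_*=0$. At a pole of the $f_i-f_j$, either the leading coefficients $p_i$ are distinct or we are in case (3) of Lemma \ref{L:scale}. If $c\in N$ ends a Jordan chain of length $l$, then $\sum c_ip_i^j=0$ for $j\le l$. There are at most two chains. Two chains of length $3$ are impossible: for distinct $p_i$ these equations have one solution up to scale, and in case (3) they would give a two-term relation.

So some chain has length at least $4$. Every pole is then of type (3), with $c=(\alpha,-\alpha,\beta,-\beta,0)$. Since $f_1-f_2$ has a pole, a second pairing occurs, and we may assume $c=(1,-1,1,-1,0)$. Write $(f_1,\dots,f_4)=(A+B,A-B,-A-B,-A+B)$. At a pole of $A$ we have $B=\text{const}+O(1/A)$ and $f_5=o(A)$, and symmetrically at a pole of $B$.

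After adding constants to $A$ and $B$, the next relation of the chain reads $AB+\gamma f_5=\text{const}$. So $B$ vanishes at the poles of $A$ and conversely. Hence $AB$ has no poles, and we may take $AB=1$. Some relation has $F_5$ linear, so $f_5$ is a Laurent polynomial in $A$. By its growth it is constant. Then $\W$ is the web $\W(u\pm s,\ u\pm\sqrt{s^2-4},\ u)$, which is linear in the coordinates $(u,u^2-s^2)$.
\end{proof}

\subsection{Punctures}\label{S:punct}
A {\it puncture} is a pole of some $d(f_i-f_j)$. The other points of $\Gamma$ are called {\it finite}. At a puncture we normalize $t_i\sim w^{m_i}$, and group the indices with the same $m_i$ into {\it clusters}. Within a cluster, let $\nu_{ij}>0$ be the order of $f_i-f_j$, and let $\nu$ be the least of them.

For generic $\lambda$, the $t_i^\lambda$ of a cluster span a space with orders $\lambda m+\theta_j$. Let $D(\lambda)$ be the leading coefficient of their Wronskian. Its top coefficient in $\lambda$ being a Vandermonde determinant, we have $\sum\theta_j\le\sum\nu_{ij}$. Lemma \ref{L:W} forces equality for each cluster, and gives
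\begin{equation}\label{E:spec}
\lambda^4R(\lambda)=\text{const}\cdot\prod_{\text{clusters}}D(\lambda)\ \prod\big(\lambda(m-m')+\theta_j-\theta'_l\big),
\end{equation}
the last product being over the pairs of orders from distinct clusters. The equality $\sum\theta_j=\sum\nu_{ij}$ has the following consequences.
\begin{itemize}
\item A pair has $\theta=(0,\nu)$ and $D=\lambda$.
\item A triple has all $\nu_{ij}=\nu$, $\theta=(0,\nu,2\nu)$ and $D=\lambda^2(\lambda-\kappa)$ for some $\kappa$. Up to scale, one combination $\sum c_jt_j^\lambda$ has relative order $>\nu$, and its coefficients are all non-zero. That order is $2\nu$ if $\lambda\neq\kappa$, and is larger if $\lambda=\kappa$.
\item A quadruple satisfies the hypothesis of Lemma \ref{L:scale} with $\xi=w^\nu$. So $\theta/\nu$ is $(0,1,2,3)$ or $(0,1,2,4)$.
\end{itemize}
When a cluster has three or four elements we give it $m=0$, and $\nu$ refers to it. To each other cluster we attach $a=\nu/m$. We name the types as follows, the spectrum being read from (\ref{E:spec}).
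\[
\begin{array}{c|l|l}
\text{type}&\text{clusters}&\text{spectrum}\\ \hline
\tQ&4+1,\quad\theta/\nu=(0,1,2,3)&a,\ 2a,\ 3a,\ *,\ *,\ *\\
\tM&4+1,\quad\theta/\nu=(0,1,2,4)&a,\ 2a,\ 4a,\ *,\ *,\ *\\
\tS&3+1+1&0,\ a,\ 2a,\ a',\ 2a',\ \kappa\qquad(a\ne a')\\
\tT&3+2,\quad\nu_{45}=b\nu&a,\ 2a,\ -ba,\ (1-b)a,\ (2-b)a,\ \kappa\\
\tD&2+2+1&\text{see \S\ref{S:D}}
\end{array}
\]
Let $\Lambda_i$ be the set of $\lambda$ such that some $\lambda$-relation involves $i$. Two rules will be used constantly.
\begin{itemize}
\item In a relation, the lowest order is attained by two different clusters.
\item A $\lambda$-relation omitting $i$ makes the Wronskian of the other four functions vanish. So $\Lambda_i$ contains the eigenvalues that disappear from (\ref{E:spec}) when $i$ is deleted.
\end{itemize}

\begin{lemma}\label{L:single}
Let $i$ be a singleton of a puncture of type $\tQ$, $\tM$ or $\tS$, with parameter $a$. Then $\Lambda_i\setminus\{0\}\subset a\cdot[1,\infty)$, and $\Lambda_i$ contains $a$, $2a$, and respectively $3a$, $4a$ or $0$. In types $\tQ$ and $\tM$, $0\notin\Lambda_i$.

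In type $\tS$ with singletons $i,i'$ and $a>a'>0$, we have $\kappa\neq2a,2a'$, and $\Lambda_i$ contains besides $0,a,2a$ at most $\kappa$, and this only if $\kappa>2a$. There are $a'$- and $2a'$-relations involving $i'$ and omitting $i$. The latter involves the whole triple.
\end{lemma}
\begin{proof}
By the first rule, all the parts of a relation with $\lambda\neq0$ involving a singleton have order at least $\nu$. The second rule gives the listed elements. In type $\tS$, a relation involving $i$ has $t_i^\lambda$ of lower order than $t_{i'}^\lambda$, so this is also the order of the triple part. This describes $\Lambda_i$ and proves the other claims unless $a=2a'$. In that case $\kappa\ne a$, as no eigenvalue is triple, and a combination of the two $a$-relations omits $i$.
\end{proof}

We can now exclude the second alternative of Proposition \ref{P:alg}(b). There $t_1,\dots,t_4$ are powers of one variable, and some power of $t_5$ is a combination of at least two of their powers. It therefore has a zero, which is a puncture of type $\tQ$. So for $T=t_5^a$ and the monomials $y_j=t_j^a$, we have $T^n\in\langle y_1^n,\dots,y_4^n\rangle$ for $n=1,2,3$. Normalize $T=1+y+\text{higher powers}$. The term $y$ in $T^2$ and $T^3$ shows that the $y_j$ are $1,y,y^{1/2},y^{1/3}$. Then $T=1+y$, and the term $y^2$ in $T^3$ gives a contradiction.

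Hence {\it $L_X$ is semisimple, with eigenvalues of multiplicity at most two.} By (\ref{E:spec}), four or five clusters would make $0$ at least triple. So every puncture is of one of the five types above.

\subsection{Punctures of Types $\tQ$ and $\tM$}
In the next two lemmas the singleton is $5$, and we normalize $a=\nu=1$ and $f_1=0$. We take a basis of $\lambda$-relations in which, for each $\lambda$, at most one element involves $5$. Let $R_1,R_2$ be those involving $5$ with $\lambda=1,2$. For each relation, $c\in\C^4$ denotes the coefficients of the quadruple.

\begin{lemma}\label{L:Q}
In type $\tQ$, the $t_i$ are holomorphic in $w=f_2$, and $\Lambda_5\subset\mathbb Z$. The vectors $c$ span $\{\sum c_j=0\}$.
\end{lemma}
\begin{proof}
Write $f_j=p_jw+\cdots$. Except for $R_1$, we have $c\perp1,p$. Suppose that $R_2$ and three other basis relations have proportional vectors $c$. Their eigenvalues are then distinct. The coefficient of $w^2$ in $\sum c_j(t_j^\lambda-1)/\lambda$ is affine in $\lambda$. It is non-zero for $R_2$ and zero for the three others, which is absurd. This proves the last claim.

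Suppose that a least non-integer exponent $s$ occurs in the $f_j$, with coefficient vector $\varepsilon\notin\langle1,p\rangle$. The orders being $0,1,2,3$, we have $s>2$. By $R_1$, the series $t_5$ has no smaller non-integer exponent. Nor has $\Lambda_5$ a smaller non-integer element. So $c\perp\varepsilon$, except for $R_1$ and at most one relation with $\lambda=s$. This is the situation just excluded.
\end{proof}

\begin{lemma}\label{L:M}
In type $\tM$, take $f_2=w^2$. Then $w\mapsto-w$ preserves $t_1,t_2,t_5^2$ and exchanges $t_3,t_4$. We call it the mirror. Moreover $t_5$ is proportional to $t_3-t_4$, $\Lambda_5\subset\{1\}\cup2\mathbb Z$, and $c_3=c_4$ whenever $\lambda\neq1$.
\end{lemma}
\begin{proof}
Since $p_3=-p_4$, all basis relations but $R_1$ have $c_3=c_4$. Their quadruple parts are thus holomorphic in $w^2$, $f_3+f_4$ and $(f_3-f_4)^2$. Suppose that a least exponent $s\notin2\mathbb Z$ occurs in the last two series. Then $s>2$, and the coefficient of $w^s$ in the quadruple part is $c_3(\alpha\lambda+\beta)$, with $(\alpha,\beta)\neq0$.

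As before, now using $R_2$, this coefficient vanishes except for $R_1$, $R_2$ and at most one relation with $\lambda=s$. In the three remaining relations $c_3\neq0$, because a relation among $t_1,t_2,t_5$ has $\lambda=2$. So they have the same eigenvalue, which is impossible. The three-term relation is the odd part of $R_1$.
\end{proof}

\section{Punctures containing a pair}\label{S:pair}

In this section $\ell(s)=\log(\sinh s/s)=s^2/6-s^4/180+\cdots$.

\subsection{Type $\tD$}\label{S:D}
\begin{prop}\label{P:D}
There is no puncture of type $\tD$.
\end{prop}
\begin{proof}
Write $f_5=0$, $f_{1,2}=U\pm\delta$ and $f_{3,4}=V\pm\varepsilon$. Normalize so that $\delta,\varepsilon$ have orders $1$ and $\beta\geq1$, and $e^U,e^V$ have orders $m$ and $m'=m+1$, with $mm'\neq0$. By (\ref{E:spec}) the spectrum is
\[
1,\quad-\beta,\quad1-\beta,\quad c=-1/m,\quad d=-\beta/m',\quad0 .
\]
The number $\omega=\beta m-m'$ is non-zero, for otherwise $1-\beta=c=d$.

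A $\lambda$-relation with $\lambda\neq0$ is a linear relation among $1$, $e^{\lambda U}\cosh\lambda\delta$, $e^{\lambda U}\sinh\lambda\delta$, $e^{\lambda V}\cosh\lambda\varepsilon$ and $e^{\lambda V}\sinh\lambda\varepsilon$, whose two lowest terms cancel. Taking logarithms, the six relations read as follows, up to additive constants:
\begin{align*}
U-V+\log\delta&=E_1=\log(\cosh\varepsilon+*\sinh\varepsilon+*e^{-V})-\ell(\delta),\\
\beta(U-V)+\log\varepsilon&=E_2=\log(\cosh\beta\delta+*\sinh\beta\delta+*e^{\beta U})-\ell(\beta\varepsilon),\\
(1-\beta)(U-V)+\log\tfrac\delta\varepsilon&=E_3=\ell((1-\beta)\varepsilon)-\ell((1-\beta)\delta)+*(w^\omega+\cdots),\\
cU+\log\delta&=E_4=\log(1+*e^{cV}\cosh c\varepsilon+*e^{cV}\sinh c\varepsilon)-\ell(c\delta),\\
dV+\log\varepsilon&=E_5=\log(1+*e^{dU}\cosh d\delta+*e^{dU}\sinh d\delta)-\ell(d\varepsilon),\\
m'U-mV&=E_6=*\delta+*\varepsilon .
\end{align*}
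The stars are constants, and a starred term is absent unless its order is positive. These orders are
\[
\begin{array}{c|c|c|c|c|c}
E_1&E_2&E_3&E_4&E_5&E_6\\ \hline
\beta,\ -m'&1,\ \beta m&\omega&-m'/m,\ \omega/m&-\beta m/m',\ -\omega/m'&1,\ \beta
\end{array}
\]
If two orders in a column agree, the eigenvalue is double, and we remove one of the two terms using the other relation. The left-hand sides give
\begin{equation}\label{E:syzD}
E_1-E_2-E_3=0,\qquad E_1-E_4-E_6/m=0,\qquad E_2-E_5-\beta E_6/m'=0 .
\end{equation}
The support of a non-zero solution of this linear system contains $\{1,3,4\}$, $\{2,3,5\}$, $\{4,5,6\}$, or four indices.

\smallskip
{\it Step 1: some starred term has order $<2$.} Consider those of least order.

If $m>0>\omega$, the support would be $\{1,2,5,6\}$, but $-\omega/m'<1\leq\beta$. If $m,\omega>0$, every support gives $m=1$. Then $\beta>2$, the support is $\{2,3,4,6\}$, and $\beta=3$. If $m<-1$, the support is $\{1,2,4,6\}$ and the order is $1$, so $(m,\beta)=(-2,3/2)$. If $-1<m<0$, the support contains $\{4,5,6\}$, or contains $1$, $2$ and one of $4,5$. Both give $(m,\beta)=(-1/2,1)$, which is treated in Step 4.

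In the other two cases $E_6=\tau\delta$ with $\tau\neq0$, and $E_5=0$, modulo $o(\delta^2)$. (For $\beta=3/2$ the starred terms of order $3/2$ vanish by (\ref{E:syzD}).)

For $(1,3)$, the relations show that $e^{-V}\varepsilon$ is proportional to $\delta(1+\tau\delta/2+\cdots)$. The second equation of (\ref{E:syzD}) reads $1+*e^{-V}\varepsilon=e^{-\tau\delta}$, and order $2$ gives $\tau=0$.

For $(-2,3/2)$, the third equation gives $\tau^2=1$, and $e^{-V}$ is proportional to $\delta(1+\tau\delta/2+\cdots)$. The first equation reads $1+*e^{-V}=\exp(-3\tau\delta/2+\delta^2/8)$, and order $2$ gives $-3/4=5/4$. Both cases are thus impossible.

\smallskip
{\it Step 2: all starred terms have order $\ge2$.} At order $2$ the unstarred terms contribute to (\ref{E:syzD}) the vector
\[
\Big(-\tfrac{\beta(\beta+1)}3,\ \tfrac{c^2-1}6,\ \tfrac{\beta^2}2\Big)\delta^2,\qquad\text{plus}\quad\Big(\tfrac23,\ \tfrac12,\ \tfrac{d^2-1}6\Big)\varepsilon^2\quad\text{if }\beta=1 .
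\]
Let $\beta=1$. If $E_1$ or $E_2$ has a starred term of order $2$, we may assume $m=2$. The second equation gives $\delta^2\sim4\varepsilon^2$, while the sum of the other two gives $\delta^2\sim28\varepsilon^2/9$. So there is no such term, and $\delta^2\sim\varepsilon^2$. Then both $E_4$ and $E_5$ need a starred term of order $2$, and $m=-1/2$.

Let $\beta>1$. The first and third equations both need starred terms of order $2$. For $\beta\neq2$ the table allows only one, in $E_2$, and the sum of these two equations gives $\beta(\beta-2)=0$. So $\beta=2$, and $m\neq1$ since $\omega\neq0$. If $m\ne3$ and $m\notin(-1,0)$, only $E_1$ and $E_6$ can contribute. Eliminating them gives $c^2+6c+5=0$, so $m=1/5$.

\smallskip
{\it Step 3: $\beta=2$.} First let $m=3$. Write $E_6=\tau\varepsilon$ and $\varepsilon=k\delta^2(1+k'\delta^2+\cdots)$, and let $\vartheta\sinh\varepsilon$ be the starred term of $E_1$. Below order $6$ there is none in $E_2,E_4,E_5$. Order $2$ gives $\tau k=4$ and $\vartheta k=40/27$. The identity $\log(\varepsilon/\delta^2)=E_2-2E_1+\text{const}$ gives $k'=-17/27$. At order $4$ the third equation gives $k^2=-16/135$. The second then reads $\frac4{27}k'+\frac12k^2-\frac{796}{729}=0$, which is false.

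So $m=1/5$ or $-1<m<0$. The first three relations then omit $t_5$. By \S\ref{S:tangent}, $(t_1,\dots,t_4)=(y,z,x,r/q)$, and our puncture is $x=0$. At $q=0$, the functions $x,y,z$ have slopes $1,\zeta,\zeta^2$ and $\kappa=1$, while $r/q$ has $a=-1$. This puncture is not of type $\tM$. Type $\tS$ requires $c/d=2^{\pm1}$, type $\tT$ requires $1\in\{c,d\}$, and type $\tQ$ requires $-3\in\{c,d\}$. The only possibility is type $\tQ$ with $m=-1/3$. So the monomial $t_5$ does not involve $q$. It is symmetric in $y,z$, since $E_6$ has no term in $\delta$. Hence $t_5^3=r$, and $\W$ is linear in $(q,r)$.

\smallskip
{\it Step 4: $(m,\beta)=(-1/2,1)$.} Every puncture of type $\tD$ is now of this kind, and the spectrum is $0,0,\pm1,\pm2$. The first four foliations form one of the first two webs of \S\ref{S:tangent}, and $t_5$ is a monomial in $t_1,\dots,t_4$. Where these four form two pairs, the spectrum excludes type $\tT$. So the type is $\tD$, and $t_5^4/(t_1t_2t_3t_4)$ has order zero. This accounts for all the punctures but at most one. Hence $t_5^2=xy$, and $\W$ is linear in $(x+y,xy)$.
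\end{proof}

\subsection{Type $\tT$}
\begin{prop}\label{P:T}
If there is a puncture of type $\tT$, then $\W$ is equivalent to $\W_6$.
\end{prop}

We normalize $a=\nu=1$ and write $t_{4,5}=Te^{\pm\delta}$, with $\delta$ of order $b$. Choose $w$ and the common factor so that
\[
\frac{t_j^\kappa-1}\kappa=p_jw+\frac{p_j^2}2\,w^2\eta(w),\qquad p_j^3=ep_j+g,\qquad\eta=o(1)\qquad(j=1,2,3),
\]
where the left side means $f_j$ if $\kappa=0$. For $k=0,1,2$, the sums $\sum_jp_j^{2-k}t_j^\lambda/\prod_{l\neq j}(p_j-p_l)$ are $A_0$, $\lambda wA_1$ and $\frac12\lambda(\lambda-\kappa)w^2A_2$. Modulo $w^4$ and $w^2\eta$, the binomial formula gives
\begin{align*}
A_0&=1+\lambda(\lambda-\kappa)\big(ew^2/2+(\lambda-2\kappa)gw^3/6\big),\\
A_1&=1+(\lambda-\kappa)(\lambda-2\kappa)\big(ew^2/6+(\lambda-3\kappa)gw^3/24\big),\\
A_2&=1+\eta/(\lambda-\kappa)+(\lambda-2\kappa)(\lambda-3\kappa)\big(ew^2/12+(\lambda-4\kappa)gw^3/60\big).
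\end{align*}

Suppose $b\ne1$. The two parts of a relation have the same order, which is $\lambda$ or $\lambda+b$. So there are relations of orders $1,2$ with $\lambda=1,2$, and of order $k$ with $\lambda=k-b$ for $k=0,1,2$. In particular $\kappa\neq2,2-b$. The sixth relation can be taken of order $>2$, with triple part $w^2\eta$. Thus
\begin{equation}\label{E:eta}
\eta=0,\quad\text{or $\eta$ has order $\kappa-2$ or $\kappa+b-2$.}
\end{equation}

Divide the triple parts of the first five relations by their leading terms. According to the order they become $A_2$, $A_1+\mu wA_2$ or $A_0+\mu wA_1+\tilde\mu w^2A_2$. The constants depend on the relation, and $A_2$ is omitted if $\lambda=\kappa$. From their logarithms subtract $\log(\cosh\lambda\delta+\vartheta_\lambda\sinh\lambda\delta)$ for $\lambda=1,2$, and $\ell(\lambda\delta)$ for $\lambda=k-b$. With the right constants $\vartheta_\lambda$, the results are $\epsilon_\lambda=\lambda\log(T/w)$ and $\epsilon_k'=\log(\delta T^{-b})+k\log(T/w)$, up to constants. Hence
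\begin{equation}\label{E:syzT}
\epsilon_2-2\epsilon_1=0,\qquad\epsilon_2'-\epsilon_1'-\epsilon_1=0,\qquad\epsilon_0'-\epsilon_1'+\epsilon_1=0 .
\end{equation}
When $\vartheta_1=\vartheta_2=0$, the term $\delta^2$ contributes $(-1,\ b/3,\ -(b+1)/3)$ to these equations.

\smallskip
{\it Step 1: $2b\in\mathbb Z$.} Suppose that a least non-integer exponent $s$ occurs in $\eta$, $\vartheta_1\delta$, $\vartheta_2\delta$ or $\delta^2$. Then $\delta/w^b$ has no smaller one. If $s\neq2b$, the three equations, read from last to first, kill the coefficients of $w^s$ in $\vartheta_1\delta$, $\eta$ and $\vartheta_2\delta$. If $s=2b$, the last equation gives $b=-1$. So $2b\in\mathbb Z$, the series $\eta,T,\delta^2$ are holomorphic, and $\vartheta_1=\vartheta_2=0$ if $b\notin\mathbb Z$. Write $\eta=\sum\eta_nw^n$.

\smallskip
{\it Step 2: $b\geq3/2$, $b\neq2$, $\eta_1\neq0$.} By (\ref{E:eta}), $\kappa=3$ or $3-b$. Scale $w$ so that $\epsilon_1=w+\cdots$. Order $1$ in (\ref{E:syzT}) determines the constants $\mu$ and gives $\eta_1=2(2-\kappa)$. At order $2$, the coefficients of $e$ in the first two equations are
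\begin{equation}\label{E:e}
\kappa(1-\kappa)/6,\qquad-(b^2+b\kappa+2\kappa^2-2\kappa)/12 .
\end{equation}
If $\kappa=3$, the sixth relation gives $\eta_2=3\eta_1$. The two equations give $e=3$ and $(b+2)(b^2+3b+12)=24$, which is impossible. If $\kappa=3-b$, it gives $\eta_2=\eta_1(1-\eta_1)$. The equations become
\begin{align*}
e(3-b)(b-2)^2&=6(4b^2-9b+6),\\
e(b-2)(2b^2-7b+12)&=12(2b^3-9b^2+12b-6).
\end{align*}
Eliminating $e$ and putting $b=3/2+s$, we get $8s^4-12s^3+22s^2+21s+9=0$. This has no root $s\ge0$.

\smallskip
{\it Step 3: $b\geq3/2$, $b\neq2$, $\eta_1=0$.} Now the constants $\mu$ vanish. Suppose $e\neq0$. The numbers (\ref{E:e}) cannot both vanish, so $\eta_2\neq0$ and $\kappa=4$ or $4-b$. Eliminating $\eta_2$ gives $(b+2)(b^2+4b+24)=48$ or $b^2-7b+16=0$, both impossible. So $e=\eta_2=\tilde\mu=0$ and $g\neq0$.

Let $s_1,s_2,s_3$ be the coefficients of $gw^3$ in (\ref{E:syzT}). One finds
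\[
s_1=\tfrac1{20}(1-\kappa^2)(1-2\kappa),\qquad s_3=\tfrac b8\,(\kappa^2-4\kappa-2b\kappa+1-b-b^2).
\]
Recall that $b$ and $\kappa$ are rational.
\begin{itemize}
\item Let $b\neq3/2,3$. Then $s_3=0$, and either $s_1=0$ or $\eta_3\neq0$. So $\kappa\in\{\pm1,1/2,5,5-b\}$. For none of these does $s_3=0$ have an admissible root $b$.
\item Let $b=3/2$. If $\eta_3=0$ then $5s_1=6s_3$, that is $16\kappa^3-44\kappa^2+236\kappa+107=0$, which has no rational root. If $\kappa=5$, eliminating $\eta_3$ and $\delta^2$ gives $10s_1-15s_2-21s_3=0$. This fails for $(s_1,s_2,s_3)=(\frac{54}5,\frac{4329}{320},-\frac{153}{64})$. So $\kappa=7/2$.
\item Let $b=3$. If $\eta_3=0$ then $20(s_2+s_3)=(\kappa+7)(2\kappa^2-6\kappa-11)$ vanishes, so $\kappa=-7$ and $\eta=0$. The curve $(t_1^{-1}:t_2^{-1}:t_3^{-1})$ is then a Fermat curve of degree $7$. But the relations with $\lambda=-1,-2,-3$ have independent differentials, and bound its degree by $6$. So $\eta_3\neq0$ and $\kappa=5$.
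\end{itemize}
In both remaining cases $\kappa=b+2$. In the relations with $\lambda=k-b$, the coefficients of $t_j$, $j\le3$, are proportional to $p_j^{2-k}$. Those of $t_4,t_5$ are proportional to $(-1/b,\,1,\,(2-b-\kappa)/2)=(-1/b,1,-b)$. All are geometric progressions in $k$. After rescaling the $t_i$, we thus have $\sum c_it_i^{k-b}du_i=0$ for $k=0,1,2$. So $du_i$ is proportional to $\alpha+t_i\alpha'$, for two $1$-forms $\alpha,\alpha'$ independent of $i$. The ratio $\alpha/\alpha'$ is constant along every leaf, and $\W$ is algebrizable by (F3).

\smallskip
{\it Step 4: $b=2$, $\eta_1=0$.} The constants $\mu$ vanish, and $4s_3=\kappa^2-8\kappa-5\neq0$ gives $g=0$. So $p=(1,-1,0)$. Put $t_3=1$, $P=t_1t_2$, $\sigma=(t_1-t_2)^2/4P$ and $v=t_4/t_5$. The $0$-relation says that $P$ is a non-trivial power of $v$. The relations with $\lambda=\pm1$ give
\[
\sigma=(v-1)(\alpha v+\beta)/v,\qquad t_5^2=\text{const}\cdot P\sigma/(\alpha v+\beta)^2,\qquad\alpha+\beta\neq0 .
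\]
Those with $\lambda=2,-2$ become
\[
\frac1P=1+2\sigma-\frac{(v-1)(\gamma v^2+\gamma')}{v(\alpha v+\beta)},\qquad\frac{(v+1)(\alpha v+\beta)}v=k(1+2\sigma)+k'P .
\]
If $\alpha\beta=0$, say $\alpha=0$, the first equation gives $P=v$ and the second $\beta=-1/4$. Then $\W=\W(x,y,z,q,r/q)$, which is linear.

If $\alpha\beta\ne0$, the right side of the first equation has no pole at $-\beta/\alpha$. Up to exchanging $4$ and $5$, this again gives $P=v$ and $\beta=-1/4$. Then $v=1/4\alpha$ is a second puncture of type $\tT$, with $a=-1$ and $b=2$. At both punctures $\kappa=-d\log P/d\sigma$, and the two values $\pm4/(1-4\alpha)$ differ. This is absurd, since both give the spectrum $0,\pm1,\pm2,\kappa$.

\smallskip
{\it Step 5: $b=2$, $\eta_1\neq0$.} Here $\kappa=1$ or $3$.

We begin with a remark valid whenever $1$ is a double eigenvalue lying in $\Lambda_4\cap\Lambda_5$. The $t_i$ then span a space of dimension $3$. No four of them lie in a pencil, since it would contain $t_4,t_5$, which have a common zero. So the $2$-relation defines a smooth conic, and {\it the $t_i$ are binary quadratic forms}. As $t_4,t_5$ share a simple zero, $b=1$. This excludes $\kappa=1$.

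Let $\kappa=3$. The $0$-relation involves all the indices, so there is no puncture of type $\tQ$ or $\tM$. By the spectrum and the previous steps, every puncture is of type $\tT$ with $(a,b)=(1,2)$, or of type $\tS$ with $\{a,a'\}=\{\pm1\}$. Form a graph by joining the two indices outside the triple at each puncture.

The sum $d$ of $m_i$ over all punctures does not depend on $i$. One of the indices $4,5$ has $\pm2\in\Lambda_i$ and is never a singleton, so $d>0$. Thus there is no isolated vertex. Nor is there a component $\{i,j\}$: by Lemma \ref{L:single}, $m_i-m_j$ would never change sign, and $t_i/t_j$ would be constant. So the graph is connected. The five coefficients of the $0$-relation then agree up to sign, and cannot add up to zero.

\smallskip
{\it Step 6: $b=1/2$.} Rescale so that the spectrum is $-1,1,2,3,4,\kappa$. It allows no puncture with a negative parameter, and no other kind of puncture of type $\tT$. So $d>0$. The indices in $J=\{i:-1\in\Lambda_i\}$ are never singletons. As in Step 5, the pairs connect $J$ and $|J|\geq3$.

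By Step 1, a $\lambda$-relation has $c_5=(-1)^\lambda c_4$ at such a pair. After rescaling the $t_i$, each power sum $s_n=\sum_Jt_i^n$, $n=-1,1,2,3,4$, is therefore a combination of the $t_l^n$ with $l\notin J$. If $|J|\ge4$, this makes the ratios within $J$ constant.

So $J=\{3,4,5\}$. Then $s_{-1}=0$ gives $s_2=s_1^2$, so we may assume $s_1=\alpha t_1$. The ratios being non-constant, $\alpha\neq0$ and $s_3$ involves $t_2^3$. But then $s_4=(4s_1s_3-s_1^4)/3$ contains the term $t_1t_2^3$, a contradiction.

\smallskip
{\it Step 7: $b=1$.} The spectrum is $-1,0,1,1,2,\kappa$, and $\Lambda_4,\Lambda_5\supset\{-1,0,1\}$. By the remark of Step 5 the $t_i$ are quadratic forms. Each zero of a form involved in a $(-1)$-relation is a simple zero of two such forms. No third form vanishes there, as this would give type $\tD$, or type $\tT$ with $b=2$. By the spectrum, these zeros are of type $\tT$ with $a=b=1$.

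These forms are thus the edges of a cycle. The coefficients of a $0$-relation alternate along it, so its length is $4$. The zeros of the fifth form are of type $\tQ$ or $\tM$. They are simple: $a=1/2$ would require $3/2$ in the spectrum, or a three-term relation among square roots with different branch points. So $\kappa=3$ in type $\tQ$, and $\kappa=4$ in type $\tM$.

Put these two zeros at $0$ and $\infty$. The five functions become $1$ and $T_{ij}=(w-x_i)(w-x_j)/w$, with $ij=12,23,34,41$. At $w=x_1$ the Wronskian of $1,T_{23}^\kappa,T_{34}^\kappa$ vanishes, that is
\begin{equation}\label{E:vertex}
(\kappa-1)(x_1^2-x_2x_3)(x_1^2-x_3x_4)+2x_1x_3(x_1-x_2)(x_1-x_4)=0,
\end{equation}
and cyclically.

Let $\kappa=3$, and put $s=x_2+x_4$, $s'=x_1+x_3$. Combining opposite vertices gives $(x_1x_3-x_2x_4)s^2=(x_1x_3-x_2x_4)s'^2=0$. If $s=s'=0$, then $T_{12}-T_{34}$ and $T_{23}-T_{41}$ are constant. The web is then linear, with the fifth form and $T_{12}T_{34}=T_{23}T_{41}$ as coordinates. Otherwise we may take $x_1x_3=x_2x_4=1$, and the difference of opposite equations gives $s'^3=2(s+s')$. The $2$-relation, symmetrized under $w\mapsto1/w$, gives $s+s'=0$ from its terms in $w^2$ and $w$. So $s=s'=0$ again.

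Let $\kappa=4$. The mirror is $w\mapsto-w$, so we may assume $x_2=-x_1$ and $x_4=-x_3$. Then (\ref{E:vertex}) reads $3x_1^2+4x_1x_3+3x_3^2=0$. Its two solutions differ by exchanging $x_1$ and $x_3$, so there is at most one web. It is $\W_6$, which is exceptional by \S\ref{S:exist} and has a puncture of type $\tT$ at $x=x'=0$. \qed

\section{Punctures of type $\tS$}\label{S:S}

From now on all punctures are of type $\tQ$, $\tM$ or $\tS$. By Lemma \ref{L:single}, an index $i$ has the same parameter $a_i$ wherever it is a singleton. The sum of the $m_i$ over all punctures is independent of $i$. So every index is a singleton somewhere, and the $a_i$ have the same sign. We normalize $\min a_i=1$ and put $I=\{i:a_i=1\}$. The $1$-relations involve exactly the indices of $I$, so $|I|\geq3$.

\subsection{Two Lemmas}
\begin{lemma}\label{L:sq}
Let $n\in\{2,3\}$ and let $G=\alpha x^n+\beta y^n+\gamma z^n$ be square-free. If $G^2$ is a combination of $x^{2n},y^{2n},z^{2n}$ and $(x^n+y^n+z^n)^2$, then $\alpha=\beta=\gamma$.
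\end{lemma}
\begin{proof}
The cubes satisfy no quadratic relation, and the squares only $\sum x^4=2\sum x^2y^2$. The cross terms give $\alpha\beta=\beta\gamma=\gamma\alpha$.
\end{proof}

\begin{lemma}\label{L:conic}
Let $\sum_1^4t_j=\sum_1^4c_jt_j^2=0$ be a smooth conic, with all $c_j\neq0$, so that $\sigma=\sum1/c_j\neq0$. At a zero of $t_j$ where the other three have distinct slopes, these three have $\kappa=1+c_j\sigma$. In particular, if all the zeros are of this kind, there is no $3$-relation among the $t_j$.
\end{lemma}
\begin{proof}
Take $j=4$ and the form $\sum_1^3c_lt_l^2$. At the point, $t=(t_1,t_2,t_3)$ is isotropic, and both $t'$ and $(1/c_l)$ are orthogonal to it. Hence $t_4'^2=(\sum_1^31/c_l)\sum_1^3c_lt_l'^2$. The coefficient of $w^2$ in the quadratic relation gives $(2-\kappa)\sum_1^3c_lt_l'^2=-c_4t_4'^2$, and the formula follows. A $3$-relation would force $\kappa=3$ at all the zeros. The $c_j$ would then be equal, which gives $\kappa=5$.
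\end{proof}

\subsection{The Webs $\W_2,\dots,\W_5$}
\begin{prop}\label{P:S}
If there is a puncture of type $\tS$, then $\W$ is one of $\W_2,\dots,\W_5$.
\end{prop}
\begin{proof}
The two singletons have different parameters, so $|I|\le4$.

\smallskip
{\it Case $|I|=4$.} By Lemma \ref{L:single}, $t_1,\dots,t_4$ satisfy a linear and a quadratic relation. They are thus linear or quadratic binary forms, with simple and distinct zeros. The $0$-relation shows that $G=t_5^a$, where $a=a_5$, is the product of $a\in\{2,3,4\}$ of them.

Suppose they are linear. If $a=2$, the spectrum does not contain $3$, so the two other forms have zeros of type $\tM$. Their mirrors exchange the factors of $G$, and we get $\W_2$. If $a=3$, the spectrum is $0,1,1,2,3,6$. The only $3$-relation, $x^3+y^3+z^3=3xyz$, omits the fourth form, against Lemma \ref{L:single}. If $a=4$, then $G$ is a combination of the fourth powers of its factors. So it is apolar to itself, that is equianharmonic, and we get $\W_3$.

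Suppose they are quadratic. There is no three-term $1$-relation, hence no puncture of type $\tM$. If $a=2$, there is a $3$-relation omitting $t_5$, against Lemma \ref{L:conic}. In the other cases, that lemma shows that the factors of $G$ have the same $c_j$. If $a=4$, the $t_j$ are the roots of $T^4+\alpha T+G$, and $\W$ is linear. If $a=3$, let $e_1,e_2,e_3=G$ be the elementary symmetric functions of the factors. Then $t_4=-e_1$ and $e_2=\gamma e_1^2$. The symmetrized $6$-relation says that $t_1^6+t_2^6+t_3^6$ has no term $e_1^3e_3$. So $\gamma=1/2$, which means $c_4=0$, a contradiction.

\smallskip
{\it Case $|I|=3$.} The three functions are $x,y,z$. The $0$-relation involves one of them, say $x$, so $x=0$ is of type $\tS$. By Lemma \ref{L:single}, the remaining member of the triple has as square a quadratic form $K$, and the other singleton is a monomial in $x,y,z,K$.

We may thus take $\Gamma=\PP^1$, and $\nu=1$ at every puncture. So $K$ is square-free with parameter $2$. The other singleton is $G^{1/a}$, where $G$ is a square-free form of degree $a\geq2$ divisible by $x$. Moreover $K$ is prime to $xyz$. For $a\ge3$, a common zero would make $2$ a double eigenvalue, whereas $\kappa\neq2$. For $a=2$, both zeros of $K$ would be of type $\tS$, so $K=yz$, and three functions would vanish together.

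If $a=2$ then $G=xy$. The zeros of $K$ give $\kappa=6$ or $8$, so $z=0$ is of type $\tM$. The mirror gives $K=z^2-c\pi$, where $\pi=xy$. Modulo $z^\kappa$ and $\pi^{\kappa/2}$, the power $K^{\kappa/2}$ must be proportional to
\begin{align*}
x^6+y^6&=z^6-6z^4\pi+9z^2\pi^2-2\pi^3\qquad\text{or}\\
x^8+y^8&=z^8-8z^6\pi+20z^4\pi^2-16z^2\pi^3+2\pi^4 .
\end{align*}
The first gives $c=3/2$, which is $\W_5$. The second gives $c=5/3=6/5$.

If $a\ge3$, then $K$ divides $G$ or $G=xyz$. In both cases Lemma \ref{L:single} gives a $4$-relation involving $K$ and omitting $G$. So $K=q$ by Lemma \ref{L:sq}. Up to permutation, $G$ is $r$, $xq$, $yzq$ or $qr$. The first gives a linear web. The second has no $6$-relation, because $y^6+z^6=2q^3+3x^2(x^2-q)^2-x^6$ contains $x^4q$. The third has no $4$-relation involving $G$, because $yzq=x^2q-q^2\notin\langle x^4,q^2\rangle$. The last is $\W_4$.
\end{proof}

\section{Webs with punctures of types $\tQ$ and $\tM$ only}\label{S:QM}

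The following proposition completes the proof of Theorem \ref{T:1}.

\begin{prop}\label{P:QM}
If all punctures are of type $\tQ$ or $\tM$, then $\W$ is $\W_1$.
\end{prop}

By Lemmas \ref{L:Q} and \ref{L:M}, $\Lambda_i\subset a_i\mathbb Z_{>0}$. Every relation involves an index of $I$, so all eigenvalues and all $a_i$ are positive integers. We take $1\in I$, and let $\Gamma$ have the function field generated by the $(t_i/t_1)^{a_i}$. By the same lemmas $\nu=1$ at every puncture. So $t_i^{a_i}$ has $a_id$ simple zeros, for some integer $d$, and different indices have no common zero. Let $\mathbf g$ be the genus of $\Gamma$.

\subsection{Finite Points}
At a finite point write $f_i=p_iw+o(w)$, with $w$ a Puiseux coordinate and the $p_i$ not all equal. Every relation has $\sum c_i=\sum c_ip_i=0$, which excludes case (4) of Lemma \ref{L:scale}. So either the $p_i$ are distinct, or we are in case (1), which we call $\tA_2$ or $\tA_3$ according to the order, or we are in case (2), which we call $\tC_{12}$.

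\begin{lemma}\label{L:fin}
At a finite point the vectors $c$ span $\langle1,p\rangle^\perp$. So the relations cut out a smooth germ of curve, and $w$ can be taken as a local coordinate on $\Gamma$.
\end{lemma}
\begin{proof}
Otherwise they lie in a plane $U\subset\langle1,p\rangle^\perp$. Regard the coefficient of $w^s$ in $\sum c_ie^{\lambda f_i}$ as a linear form $\rho_s$ on $U$. It has degree at most $s$ in $\lambda$, with $p^s/s!$ as coefficient of $\lambda^s$. Each $\rho_s\wedge\rho_{s'}$ is divisible by $\lambda^2R(\lambda)$. So the generic orders $s<s'$ on $U$ satisfy $s+s'\geq8$. By Lemma \ref{L:scale}, they are $(3,5)$ at $\tA_2$, $(2,6)$ or $(3,6)$ at $\tA_3$, and $(2,6)$ or $(4,6)$ at $\tC$.

The pair $(2,6)$ requires $p^2\wedge p^6\neq0$ on $U$. At $\tC$ we have $p^6=p^2$. At $\tA_3$ we have $p^6=p^3$ and $\rho_2\wedge\rho_3=0$. So this pair does not occur.

In the other cases $\rho_2=0$, so $U$ is orthogonal to $1,p,p^2$ and to the coefficient of $w^2$ in $f$. At $\tA_2$ and $\tC$ these four vectors are independent. At $\tA_3$, $U$ contains $(1,-1,0,0,0)$, so $\rho_3\wedge\rho_6$ has degree at most $7$.
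\end{proof}

At a point $\tC_{ij}$ all relations have $c_i=c_j$. Hence $a_i=a_j$, and by Lemma \ref{L:fin} exchanging $t_i,t_j$ is an involution of $\Gamma$ fixing the point. We then call $i,j$ {\it conjugate}. This is an equivalence relation, and we scale the $t_i$ so that conjugate indices have equal coefficients in all relations.

For conjugate $i,j\in I$, Lemmas \ref{L:fin} and \ref{L:Q} show:
\begin{equation}\label{E:C}
\text{a zero of $t_i-t_j$ which is not of type $\tM$ is a point $\tC_{ij}$, and is simple.}
\end{equation}

\begin{lemma}\label{L:A3}
If there is a point $\tA_3$, there is a three-term relation.
\end{lemma}
\begin{proof}
Take $f_1=0$, $f_2=w^3$ and $f_l=p_lw+b_lw^2+\cdots$. The order $5$ being absent, the coefficients of $w,w^2,w^5$ in $(e^{\lambda f_l})_{l\ge3}$ are dependent. The top term of their determinant is a non-zero multiple of $\det(p,p^2,b)$, so $b\in\langle p,p^2\rangle$. The coefficients of $w$ and $w^2$ then give $c_3=c_4=c_5$, for all eigenvalues but one.

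Three such relations, with distinct eigenvalues, determine the first three power sums of $f_3,f_4,f_5$ as holomorphic functions of $w^3$. So $w\mapsto\zeta w$ permutes these functions cyclically. By Lemma \ref{L:fin} it acts non-trivially on $\A$. A non-invariant eigenvector omits $1$ and $2$.
\end{proof}

If $|I|\geq4$ and there is a single $1$-relation, the indices of $I$ have only punctures of type $\tQ$. At such a puncture, a three-term relation involving the singleton has $\lambda=1$. So in this situation {\it there is no three-term relation, and no point of type $\tM$ or $\tA_3$.}

\subsection{Five Sections of $T_\Gamma^{\otimes2}$}
Define
\[
\Theta_i=\sum_{j<l,\ \ j,l\neq i}\frac1{d(f_i-f_j)\,d(f_i-f_l)} .
\]
If $\Pi(s)=\prod(s-f_j')$, then $\Theta_i=\Pi'''(f_i')/6\Pi'(f_i')\cdot\partial_w^2$. By the residue theorem,
\begin{equation}\label{E:Theta}
\sum\Theta_i=0,\qquad\sum\Theta_i\,df_i=0 .
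\end{equation}
At the zeros of $t_i$ we have $\Theta_i\sim6a_i^2w^2\partial_w^2$. The barycenter condition makes $\Theta_i$ holomorphic at the points $\tA_2$ and $\tM$. Its poles lie at points $\tA_3$ with $i$ in the pair, or at points $\tC_{jl}$ with $i\neq j,l$, where they are at most double. Thus, in the absence of points $\tA_3$,
\begin{equation}\label{E:ineq}
a_id+2\mathbf g-2\ \le\ \#\{\text{points }\tC_{jl}\ \text{with}\ j,l\neq i\}.
\end{equation}

\subsection{The Case $|I|=3$}
The functions of $I$ are $x,y,z$, and the $2$-relation gives, say, $a_4=2$. If $a_5=3$, Lemma \ref{L:sq} gives first $t_4^2=q$ and then $t_5^3=r$, which shares a zero with $x$.

So there is no $3$-relation, and $x,y,z$ have zeros of type $\tM$. By the mirrors, the other five relations read $s_n=\alpha t_4^n+\beta t_5^n$, where $s_n=x^n+y^n+z^n$ and $n$ is even. Since $s_4=s_2^2/2$, we get $t_4^2=q$ and $a=a_5\geq6$. The spectrum is $1,2,4,a,2a$ and $3a$ or $4a$. It contains $6$ or $8$, so $a\in\{6,8\}$. As $q$ divides $s_8$, we have $a=6$ and $t_5^6=r^2+cq^3$. Now
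\[
s_{12}=3r^4+24r^2q^3+\cdots,\quad s_{18}=3r^6+90r^4q^3+\cdots,\quad s_{24}=3r^8+224r^6q^3+\cdots
\]
give the incompatible values $c=4$, and $c=10$ or $56/3$.

\subsection{The Case $|I|=4$}
Put $a=a_5$ and $G=t_5^a$.

\smallskip
{\it Two $1$-relations.} Then $t_1,\dots,t_4$ are linear forms, and any $3$- or $4$-relation involves $G$.

Suppose one of them has a zero of type $\tQ$. Then $a=3$, all four are involved in the unique $3$-relation, and all punctures are of type $\tQ$. There is no point $\tC$, so by (\ref{E:ineq}) there is a point $\tA_3$. The forms are thus $y$ and the $y+\zeta^lx$, and $G=y^3+cx^3$. The $6$- and $9$-relations give $c=1/10$ and $c=1/28$.

So all four have zeros of type $\tM$, and $a=2$ or $4$. The mirrors show that the forms are $x,y,x\pm y$, and that $G$ is invariant by their dihedral group. For $a=2$ we get $\W_1$. For $a=4$, write $G=\xi^4+c\xi^2\bar\xi^2+\bar\xi^4$, where $\xi,\bar\xi=x\pm\sqrt{-1}\,y$. The $8$-relation gives $c^2+2=\binom84$. A $12$- or $16$-relation would require $3c^2+3=\binom{12}4$ or $6c^2+4=\binom{16}4$, and both fail.

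\smallskip
{\it One $1$-relation, $a\ge3$.} The $2$-relation makes $\Gamma$ a conic, and Lemma \ref{L:conic} gives $a=3$. By (\ref{E:ineq}) there are at least two conjugate pairs.

Suppose $1,2,3$ are conjugate, with elementary symmetric functions $e_k$. Then $t_4=-e_1$, $e_2=\gamma e_1^2$ and $G=e_3+ce_1^3$. By Waring's formula the $6$- and $9$-relations give $c=1-2\gamma$ and $c=2-3\gamma$. So $\gamma=1$, the $t_j$ are the roots of $T^4-GT+\beta$, and $\W$ is linear.

Otherwise $t_{1,2}=v\pm x$ and $t_{3,4}=v\pm y$. Put $v=1$ and $\xi=1+x^2$. Then $1+y^2=k\xi$ with $k\neq0,1$, and $G=\xi+\rho$. The $6$-relation expresses $G^2$ in terms of $\phi(\xi)$ and $\phi(k\xi)$, where $\phi=\xi^3+12\xi^2-12\xi$. This forces $\rho=0$ and $k=-1$, which is the same linear web.

\smallskip
{\it One $1$-relation, $a=2$.} The $3$-relation omits $G$, so $\Gamma$ is a component of a plane cubic, and $d\geq2$. By (\ref{E:ineq}) there is a conjugate pair. Write $t_{1,2}=v\pm x$ and $t_{3,4}=v\pm y$. The cubic is $v(v^2+3x^2)=ct_3^3+c't_4^3$. It contains the point $t_3=t_4=0$, which is not on $\Gamma$. So it is reducible, and $c=c'$.

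Put $v=1$ and $4\xi=1+3x^2$, so that $1+3y^2=4k\xi$. The quadratic form $G$ is even in $y$. Otherwise the odd part of the $4$-relation would give a three-term relation among $G,t_3^2,t_4^2$. So $G=\xi+\rho$. Now $t_1^4+t_2^4$ and $t_1^6+t_2^6$ are proportional to
\[
\xi^2+4\xi-\tfrac12,\qquad\xi^3+\tfrac{21}2\xi^2+3\xi-1 .
\]
The $4$- and $6$-relations say that the sequences $(-2\rho^2,\rho/2,1)$ and $(-\rho^3,\rho^2,2\rho/7,1)$ are both of the form $\alpha+\beta k^j$. Eliminating $k$ gives $7\rho^2+2\rho+4=7\rho^2-7\rho-5=0$, which is impossible.

\subsection{The Case $|I|=5$ with Two $1$-Relations}
No four of the $t_i$ lie in a pencil, so the $2$-relation makes them quadratic forms. The Jacobian of two of them has simple roots, so there is no point $\tA_3$.

At a point $\tA_2$ we can write $t_{1,2}=1+b_{1,2}w^2$ and $t_l=1+p_lw+b_lw^2$, with $p_l^3=ep_l^2+1$. Put $\bar b=(b_1+b_2)/2$ and $b_l=\beta_0+\beta_1p_l+\beta_2p_l^2$. The order $4$ being absent, the three vectors of $\C^3$
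\begin{gather*}
p,\qquad pb+(\lambda-2)p^3/6,\\
(b-b_1)(b-b_2)-\bar bp^2+(\lambda-2)p^2(b-\bar b)+(\lambda-2)(\lambda-3)p^4/12
\end{gather*}
are dependent for all $\lambda$. The coefficient of $\lambda^2$ in their determinant, and its value at $\lambda=2$ when $\beta_2=0$, give
\begin{equation}\label{E:A}
\beta_0-\bar b=e\beta_1/2;\qquad\beta_1(\beta_0-b_1)(\beta_0-b_2)=0\quad\text{if }\beta_2=0 .
\end{equation}

\smallskip
{\it No three forms in a pencil.} Then there is no point $\tC$ or $\tM$, and the roots of the Jacobians are points $\tA_2$. Being holomorphic, $\Theta_i$ equals $6t_i^2\partial_w^2/\mathrm{disc}(t_i)$. Evaluating $\Theta_l$ at $w=0$ gives
\[
b_l=-\frac1{5p_l-2e}=-\frac{25p_l^2-15ep_l-6e^2}{125+12e^3}.
\]
The coefficient of $w^4$ in $\sum\Theta_i=0$ gives $3\bar b=-2\beta_0$. With (\ref{E:A}) this forces $e=0$, so $b=-p^2/5$. Then the coefficient of $w^3$ in all the $t_i^\lambda$ vanishes for $\lambda=16/5$. By Lemma \ref{L:W}, $R(16/5)=0$. But the spectrum is integral.

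\smallskip
{\it The forms $t_3,t_4,t_5$ lie in a pencil.} The roots of its Jacobian are points $\tC_{12}$, and $t_1+t_2$ belongs to the pencil. Consider a root of the Jacobian of $t_1,t_2$.

If it is a point $\tA_2$, then $\beta_2=0$. By (\ref{E:A}), $\beta_0$ is $b_1$, $b_2$ or $\bar b$. In the first two cases a fourth form lies in the pencil. In the third $t_1=t_2$ at this point, against (\ref{E:C}).

If it is of type $\tM$, we can write $t=(1\pm x,\,1\pm y,\,y)$. The zeros of $t_1$ are of type $\tQ$, and the $3$-relation reads $1+3x^2=k(1+3y^2)$ with $k\neq1$. Put $k=1+3s$. The terms of order $0$ and $2$ in $y$ of the $4$-relation give $(6+2s)(1+3s)=6(1+6s+s^2)$. So $s=0$, a contradiction.

If it is a point $\tC$, we can write $t=(1\pm x,\,1\pm y,\,1)$ with $\alpha x^2+\beta y^2=1$. The two critical points of $t_1/t_3$ lie on $\alpha x+\beta y+1=0$. They are points $\tA_2$, and the barycenter condition reads $x+y=4$. So $x^2+y^2=-4$. Some relation has $\lambda=n\geq4$. It implies that the roots of $(1+x)^n+(1-x)^n$, as a polynomial in $x^2$, have mean $-2$. But this mean is $1-n$ for even $n$, and $(2-n)/3$ for odd $n$.

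\subsection{The Case $|I|=5$ with One $1$-Relation}
Now $\Gamma$ spans $\PP^3$, so $d\geq3$. By (\ref{E:ineq}) every index is avoided by a conjugate pair. We go through the possible sizes of the conjugacy classes.

In the cases $(3,1,1)$ and $(2,2,1)$, some index is avoided by only one pair. An involution has at most $2\mathbf g+2$ fixed points, so (\ref{E:ineq}) gives $d\le4$.

\smallskip
$(3,1,1)$. The function $t_4/t_5$ has degree $d$ and is invariant by a group of order $6$. This is impossible.

\smallskip
$(2,2,1)$. Write $t=(s\pm\sqrt A,\ s'\pm\sqrt B,\ 1)$, where $s'=\alpha s+\beta$ and $\alpha\beta\neq0$. The function $s$ is invariant by a group of order $4$, so $d=4$ and $s$ is a coordinate on the quotient. By (\ref{E:C}), $A$ and $B$ are coprime square-free quadratic polynomials in $s$.

Comparing divisors, $\Theta_{1,2}=c\,t_{1,2}^2A\,\partial_s^2$ and $\Theta_{3,4}=c't_{3,4}^2B\,\partial_s^2$. By (\ref{E:Theta}),
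\[
cA\,d(s^2+A)+c'B\,d(s'^2+B)=0 .
\]
So $s^2+A=k$ and $s'^2+B=k'$ are constant. The $3$-relation is then an affine relation between $3ks-2s^3$ and $3k's'-2s'^3$. The term in $s^2$ shows that there is none.

\smallskip
$(3,2)$. Put $t_4-t_5=1$ and $s=t_4+t_5$. The relations with $\lambda=1,2,3$ show that $t_1,t_2,t_3$ are the roots of a cubic $P(T)$ whose coefficients are symmetric forms in $t_4,t_5$. In particular $t_1t_2t_3=s(\alpha s^2+\beta)$, with $\alpha\beta\neq0$. By (\ref{E:C}) and a comparison of divisors, $\Theta_1=c\,t_1^2P'(t_1)^2\partial_s^2$. The leading term of $\Theta_1$ at the zeros of $t_1$ shows that the derivative of $s(\alpha s^2+\beta)$ has the same square at its three roots. Thus $\beta^2=4\beta^2$, a contradiction.

\smallskip
$(4,1)$. Put $t_5=1$. Then $t_1,\dots,t_4$ form a moving fibre of a fixed quartic polynomial $P$. The section $\Theta_1$ descends to a holomorphic section $h(t_1)(t_1\partial_{t_1})^2$ on the $t_1$-line, with $\deg h\leq2$ and $h(0)=6$. By (\ref{E:C}), $P$ has three distinct critical points, and they are points $\tC_{12}$. There the definition of $\Theta_1$ gives $h=9/2$. So $h$ is the constant $9/2$, a contradiction.

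\smallskip
$(5)$. The $t_i$ are the roots of $T^5+\alpha T+\beta$, and $\W$ is linear.

\smallskip
This proves Proposition \ref{P:QM}. Theorem \ref{T:1} follows from \S\ref{S:tangent} and Propositions \ref{P:nil}, \ref{P:D}, \ref{P:T}, \ref{P:S} and \ref{P:QM}. \qed

\section{New exceptional webs}\label{S:exist}

\subsection{The Abelian Relations}
For $\W_1,\W_2,\W_3$ see \cite{CDQL}. For each of the other three webs we list five relations. The sixth is the logarithm of the multiplicative identity written last.

For $\W_4$, with $s_n=x^n+y^n+z^n$ and $G=qr$:
\[
s_1=0,\quad s_2=2q,\quad s_4=2q^2,\quad s_5=5G,\quad s_{10}=2q^5+15G^2,\quad G=xyzq .
\]
For $\W_5$, with $s=x+y$, $\pi=xy$ and $K=2x^2+xy+2y^2$:
\begin{gather*}
x+y=s,\qquad x^2+y^2=s^2-2\pi,\qquad K=2s^2-3\pi,\\
3(x^4+y^4)=K^2-s^4-3\pi^2,\qquad6(x^6+y^6)=K^3-2s^6+15\pi^3,\qquad\pi=xy .
\end{gather*}
For $\W_6$, with $v=x-y$:
\begin{gather*}
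v=x-y,\qquad x'+y'=x+y,\qquad\frac6{x'}+\frac6{y'}=\frac1x+\frac1y,\\
x'^n+y'^n+4(x^n+y^n)=5v^n\quad(n=2,4),\qquad x'y'=6xy .
\end{gather*}
In each list, relations of the same degree have different supports. So the six relations are independent.

\subsection{Proof of Theorem \ref{T:2}}
All the webs of Theorem \ref{T:1} have rank $6$; for type (I) this is \cite[Theorem 1]{MPP}. In suitable coordinates each has four linear foliations and a non-linear one. For $\W_4$ the coordinates are $(q,r)$, and the fifth function is $qr$. For $\W_5$ and $\W_6$ they are $(s,\pi)$, and the fifth functions are $2s^2-3\pi$ and $s^2-4\pi$. By (F2) none of these webs is linearizable.

By (F4) the infinitesimal automorphism is unique up to a scalar. So its transversality, and the spectrum up to scale, are invariants of the web. They separate $\W_1,\dots,\W_6$ from each other and from type (I). \qed

\section{Problems}

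\subsection{Chern's Problem}
The classification of exceptional $5$-webs without any symmetry remains open. Theorem \ref{T:1} gives some evidence for a positive answer to the following question.

\begin{problem}
Does every exceptional $5$-web contain a $4$-subweb of maximal rank?
\end{problem}

\subsection{More Foliations}
Lemma \ref{L:W} and formula (\ref{E:spec}) have analogues for any number of foliations. The list of local models in Lemma \ref{L:scale} is the first thing that would have to be extended.

\begin{problem}
Classify the exceptional $k$-webs with an infinitesimal automorphism for $k\geq6$.
\end{problem}

\end{document}
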